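\documentclass[11pt]{article}
\usepackage{amsthm, amsmath, amssymb}
\usepackage{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title{All hypergraphs are canonically Ramsey\\ with clean intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Az\'ocar Carvajal, Basu, Reiher, R\"odl, Santos, and Schacht recently proved a canonical Ramsey theorem with clean intersections. For every ordered graph \(F\), they found a host graph and a system of induced copies of \(F\), any two sharing at most a vertex or an edge, such that every edge-coloring of the host is canonical on one of these copies. They raised the problem of extending this to hypergraphs, and noted that their proof extends in part to linear hypergraphs.

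We solve this problem for all ordered uniform hypergraphs. Our host has the same clique number as \(F\), it is linear whenever \(F\) is, and the copies form no short cycles through shared edges. We also treat colorings of the copies of an arbitrary ordered subhypergraph. The proof places copies of one canonical host at the points of a grid, so that edges become axis-parallel lines, and selects at most one copy of \(F\) at each point at random.
\end{abstract}

\section{Introduction}

Canonical Ramsey theory, founded by Erd\H{o}s and Rado~\cite{ER} in 1950, describes the color patterns that cannot be avoided when the number of colors is unrestricted. An \emph{ordered \(k\)-graph} is a finite \(k\)-uniform hypergraph with a linearly ordered vertex set, and its copies are required to respect the order. For an edge \(e\) with vertices \(e_1<\dots<e_k\) and a set \(I\subseteq[k]\), put \(e_I=\{e_i:i\in I\}\). A coloring \(c\) is \emph{canonical} on an ordered \(k\)-graph \(F\) if there is a set \(I\subseteq[k]\) such that, for all edges \(e,f\) of \(F\),
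\[
c(e)=c(f)\quad\Longleftrightarrow\quad e_I=f_I .
\]
The Erd\H{o}s--Rado theorem states that every edge-coloring of a sufficiently large complete \(k\)-graph is canonical on a clique of prescribed size.

A second line of research asks how sparse a Ramsey object can be when the number of colors is fixed. Ne\v{s}et\v{r}il and R\"odl~\cite{NR77} showed that the monochromatic copy of \(F\) can be induced, and that the host needs no larger clique than \(F\) has. One can also specify in advance a system \(\mathcal H\) of copies of \(F\), one of which must be monochromatic, and control how its members overlap. This direction runs from Spencer~\cite{Spencer} through the partite constructions of Ne\v{s}et\v{r}il and R\"odl~\cite{NR84,NR87} to the girth Ramsey theorem of Reiher and R\"odl~\cite{RR}. We say that \(\mathcal H\) has \emph{clean intersections} if any two distinct members \(F',F''\) share at most one vertex or satisfy
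\[
V(F')\cap V(F'')=e'\cap e''\qquad\text{for some } e'\in E(F'),\ e''\in E(F'').
\]
In particular, two members have at most one common edge.

Several results combine the two themes. Ne\v{s}et\v{r}il and R\"odl~\cite{NRsel} proved a sparse canonical theorem for vertex colorings, and Pr\"omel and Voigt~\cite{PV} proved induced canonical theorems for graphs and hypergraphs. Such results need their own proofs, since a system that is Ramsey for every fixed number of colors can fail to be canonically Ramsey~\cite{BMRRSS}. Recently, Az\'ocar Carvajal, Basu, Reiher, R\"odl, Santos, and Schacht~\cite{ABRRSS} established the canonical Ramsey theorem with clean intersections for edge-colorings of graphs. In~\cite[Section~7]{ABRRSS} they raised its generalization to hypergraphs, and remarked that their proof can be partly extended to \emph{linear} hypergraphs, in which two edges share at most one vertex.

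We prove this generalization for all hypergraphs, linear or not. Call a hypergraph \emph{irreducible} if any two of its vertices lie in a common edge.

\begin{theorem}\label{thm:main}
Let \(k>s\ge1\) and \(g\ge2\) be integers, and let \(F\) be an ordered \(k\)-graph in which distinct edges share at most \(s\) vertices. There are an ordered \(k\)-graph \(H\) and a system \(\mathcal H\) of induced copies of \(F\) in \(H\) with the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Every coloring of \(E(H)\), with any number of colors, is canonical on some member of \(\mathcal H\).
\item The system \(\mathcal H\) has clean intersections.
\item For \(2\le t\le g\), there are no distinct \(F^1,\dots,F^t\in\mathcal H\) and distinct edges \(h^1,\dots,h^t\) with \(h^i\in E(F^i)\cap E(F^{i+1})\) for all \(i\), where \(F^{t+1}=F^1\).
\item Every irreducible subhypergraph of \(H\) is isomorphic, as an unordered hypergraph, to a subhypergraph of \(F\).
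\item Distinct edges of \(H\) share at most \(s\) vertices.
\end{enumerate}
\end{theorem}

The choice \(s=k-1\) covers every \(k\)-graph. For \(s=1\) the host is linear, and two copies are disjoint, meet in a vertex, or meet in an edge. For \(k=2\), properties (i) and (ii) are the theorem of~\cite{ABRRSS}.

The colored objects need not be edges. If \(A\) and \(F\) are ordered \(\ell\)-graphs and \(A\) has \(k\) vertices, let \(\binom FA\) be the ordered \(k\)-graph on \(V(F)\) whose edges are the vertex sets of the induced copies of \(A\).

\begin{theorem}\label{thm:structural}
Let \(k,\ell,g\ge2\), and let \(A\) and \(F\) be ordered \(\ell\)-graphs with \(|V(A)|=k\). There are an ordered \(\ell\)-graph \(H\) satisfying \textup{(iv)} and a system \(\mathcal H\) of induced copies of \(F\) in \(H\) such that the \(k\)-graph \(\binom HA\) and the system \(\bigl\{\binom{F'}A:F'\in\mathcal H\bigr\}\) satisfy \textup{(i)--(iii)}.
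\end{theorem}

Our proof obtains canonical copies first and makes their intersections clean afterwards. We start from a canonical host \(G\), whose \(M\) copies of \(F\) may overlap heavily. We then glue copies of \(G\), indexed by the grid \([D]^{E(G)}\), so that the edges of the resulting hypergraph correspond to the axis-parallel lines. Under any coloring, each grid point carries a canonical copy of \(F\) in one of \(M\) positions. For large \(D\) the points far outnumber the lines. Hence, if we guess a position at each point at random, then with high probability every coloring makes many of the guesses correct.

Replacing an arbitrary coloring by the position of a good subconfiguration in a finite witness is a technique used by Ge, Shu, and Xu~\cite{GSX} for Euclidean rectangles. The random selection and deletion follow the methods of Ne\v{s}et\v{r}il and R\"odl~\cite{NRprob} and of Erd\H{o}s and Hajnal~\cite{EH} for copies that meet in single vertices. The gluing distributes coordinates to vertices as in the secret sharing scheme of Ito, Saito, and Nishizeki~\cite{ISN}, and is a simple relative of the hypergraph covers of Otto~\cite{Otto}.

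\section{The Proof}

Fix integers \(k>s\ge1\) and \(\ell\ge2\). The following terminology lets us treat both theorems at once.

\begin{itemize}
\item A \emph{complex} \(C\) consists of a finite set \(V(C)\) and three families of subsets: \emph{edges}, of size \(k\); \emph{faces}, of sizes between \(2\) and \(s\); and \emph{marks}, of size \(\ell\). We require that distinct edges share at most \(s\) vertices, and that every subset of an edge with size between \(2\) and \(s\) is a face. The set of edges is \(E(C)\). Marks are needed only for Theorem~\ref{thm:structural}.

\item A set \(U\subseteq V(C)\) is \emph{closed} if it contains every edge that meets it in more than \(s\) vertices. Edges, sets of size at most \(s\), and intersections of closed sets are closed. The \emph{closure} of a set is the smallest closed set containing it.

\item A \emph{subcomplex} is a closed set together with all edges, faces, and marks inside it. The closure of a subset of a subcomplex is the same in the subcomplex as in the whole complex. An \emph{ordered complex} has a linear order on its vertices, and a \emph{copy} of it is a subcomplex isomorphic to it by an order-preserving map.

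\item Suppose that \(Z=V(C_1)\cap V(C_2)\) is closed in both \(C_1\) and \(C_2\) and carries the same subcomplex in both. The \emph{free amalgam} of \(C_1\) and \(C_2\) over \(Z\) is their union. An edge of one of them that meets the other in more than \(s\) vertices lies inside \(Z\). Hence the free amalgam is a complex, and \(C_1,C_2\) are subcomplexes of it. We allow \(Z=\varnothing\).

\item A set \(S\) of vertices is \emph{irreducible} if any two of its vertices lie in a common edge or mark contained in \(S\).
\end{itemize}

We need one result from structural Ramsey theory.

\begin{theorem}[Evans, Hubi\v{c}ka, and Ne\v{s}et\v{r}il~\cite{EHN}]\label{thm:EHN}
Let \(\mathcal K\) be a class of complexes closed under isomorphisms, subcomplexes, and free amalgams. For all ordered \(P,Q\in\mathcal K\) and every positive integer \(r\), there is an ordered \(R\in\mathcal K\) such that, in every \(r\)-coloring of the copies of \(P\) in \(R\), some copy of \(Q\) has all its copies of \(P\) in one color.
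\end{theorem}

The theorem in~\cite{EHN} covers every free amalgamation class of finite structures with relations and set-valued partial functions. To obtain the form above, encode faces and marks by relations, and encode edges by the partial function that sends \(s+1\) distinct vertices to the edge containing them, if there is one. Substructures and free amalgams are then exactly those just defined. The case \(s=k-1\) goes back to~\cite{NR77}, and the Ramsey property of ordered Steiner systems is due to Bhat, Ne\v{s}et\v{r}il, Reiher, and R\"odl~\cite{BNRR}.

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:structural}]
We turn \(F\) into an ordered complex \(B\) on \(V(F)\).
\begin{itemize}
\item For Theorem~\ref{thm:main}, the edges of \(B\) are those of \(F\), and there are no marks. In this case let \(\ell=2\), and let \(A\) be the edgeless graph on \(k\) vertices.
\item For Theorem~\ref{thm:structural}, let \(s=k-1\). The edges of \(B\) are those of \(\binom FA\), and its marks are the edges of \(F\).
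\end{itemize}
In both cases, the faces of \(B\) are exactly the subsets of its edges with sizes between \(2\) and \(s\). If \(B\) has no edge, then \(H=F\) and \(\mathcal H=\{F\}\) suffice, so assume that it has one. Call an edge of an ordered complex \emph{proper} if the marks inside it form an ordered copy of \(A\). All edges of \(B\) are proper.

Let \(\mathcal K\) be the class of complexes in which every irreducible set \(S\) admits an injection into \(V(B)\) that sends the edges inside \(S\) to edges and the marks inside \(S\) to marks. This class contains \(B\) and is closed under subcomplexes. It is also closed under free amalgams, because an irreducible set in a free amalgam lies in one of the two parts.

The first lemma supplies a canonical host, with no control of intersections. Its proof adapts the classical way of deducing canonical theorems from Ramsey theorems, as in~\cite{ER,PV}.

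\begin{lemma}\label{lem:host}
There is an ordered complex \(G\in\mathcal K\) such that every coloring of \(E(G)\) is canonical on the edges of some copy of \(B\).
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:host}]
For distinct proper edges \(e,f\) of an ordered complex, the \emph{type} of \((e,f)\) is the isomorphism class of the ordered subcomplex on the closure of \(e\cup f\), with \(e\) and \(f\) distinguished in this order. Types do not change when we pass to a subcomplex containing both edges.

Call \((e,f)\) \emph{free} if \(e\cup f\) is closed and every edge, face, or mark inside \(e\cup f\) lies inside \(e\) or inside \(f\). Since both edges are proper, the type of a free pair is determined by the order relations and equalities among \(e_1,\dots,e_k,f_1,\dots,f_k\). Free pairs arise in the following way.
\begin{quote}
\((\ast)\) In a free amalgam of \(C_1\) and \(C_2\) over \(Z\), distinct proper edges \(e\in E(C_1)\) and \(f\in E(C_2)\) with \(e\cap Z=f\cap Z\) form a free pair.
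\end{quote}
Indeed, \(e\cup f\) meets \(V(C_1)\) exactly in \(e\) and meets \(V(C_2)\) exactly in \(f\).

We will use the following operation. Let \(e\) be a proper edge of an ordered \(C\in\mathcal K\), and let \(J\subseteq[k]\) with \(|J|\le s\). Regard \(V(C)\) as a set of real numbers, and choose reals \(h_1<\dots<h_k\) with \(h_i=e_i\) for \(i\in J\) and \(h_i\notin V(C)\) otherwise. Transfer the subcomplex on \(e\) to \(h=\{h_1,\dots,h_k\}\) by the map \(e_i\mapsto h_i\), and form its free amalgam with \(C\) over \(e_J\). We call this \emph{attaching \(h\) along \(e_J\)}. The result is an ordered member of \(\mathcal K\), the edge \(h\) is proper, and by \((\ast)\) it forms a free pair with every proper edge of \(C\) that contains \(e_J\).

A \emph{rule} is a set \(\mathcal T\) of types. It defines a relation on the proper edges of any ordered complex: \(e\sim f\) if \(e=f\) or the type of \((e,f)\) belongs to \(\mathcal T\). The rule is \emph{consistent on \(C\)} if this is an equivalence relation on the proper edges of \(C\). Suppose that \(\mathcal T\) is consistent on every ordered member of \(\mathcal K\). We show in four steps that there is a set \(I\subseteq[k]\) such that, in every such complex,
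\begin{equation}\label{eq:canonical}
e\sim f\quad\Longleftrightarrow\quad e_I=f_I .
\end{equation}

For \(J\subseteq[k]\) with \(|J|\le s\), call a free pair \((e,f)\) a \emph{\(J\)-pair} if
\begin{equation}\label{eq:interlace}
e_1\le f_1<e_2\le f_2<\dots<e_k\le f_k,\qquad\text{with } e_i=f_i \text{ exactly when } i\in J.
\end{equation}
All \(J\)-pairs have the same type. Call \(J\) \emph{good} if this type belongs to \(\mathcal T\).

\medskip\noindent
\emph{Step 1. If \(e\sim f\) and \(e\ne f\), then \(J=\{i:e_i\in f\}\) is good.}
Let \(C\) be the complex containing \(e\) and \(f\). Form the free amalgam of two copies of \(C\) over \(f\), placing the duplicate of each vertex outside \(f\) immediately after the original. If \(e'\) is the duplicate of \(e\), then \((e',f)\) has the same type as \((e,f)\). Thus \(e'\sim f\), and consistency gives \(e\sim e'\). By \((\ast)\) and the choice of the order, \((e,e')\) is a \(J\)-pair.

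\medskip\noindent
\emph{Step 2. If \(J\) is good and \(e,f\) are proper edges with \(e_J=f_J\), then \(e\sim f\).}
Regard the vertices of the complex \(C\) containing \(e\) and \(f\) as reals. Let \(W\) be the convex set of strictly increasing tuples \(a\in\mathbb R^k\) with \(a_i=e_i\) for all \(i\in J\). Join \(a,b\in W\) if \((a,b)\) or \((b,a)\) satisfies~\eqref{eq:interlace}. Adjacency is an open condition in \(W\times W\), and every tuple has a neighbor. Hence the components of this graph are open in \(W\), and there is only one of them.

Take a walk \(e=a^0,a^1,\dots,a^q=f\) with \(q\ge2\), repeating steps if necessary. After a small perturbation, the coordinates outside \(J\) of \(a^1,\dots,a^{q-1}\) are all distinct and avoid \(V(C)\). Attach \(a^1,\dots,a^{q-1}\) along \(e_J\), one after another. Any two consecutive edges of the walk now form a \(J\)-pair in some order, so consistency gives \(e\sim f\).

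\medskip\noindent
\emph{Step 3. If \(J\) and \(J'\) are good, then so is \(J\cap J'\).}
Take an edge \(e\) of \(B\), attach \(f\) along \(e_J\), and then attach \(f'\) along \(e_{J'}\). Step~2 gives \(f\sim e\sim f'\). Since \(f\cap f'=f_{J\cap J'}\), Step~1 applies.

\medskip\noindent
\emph{Step 4. The choice of \(I\).}
If no set is good, then Step~1 gives~\eqref{eq:canonical} with \(I=[k]\). Otherwise, let \(I\) be the intersection of all good sets. It is good by Step~3, so Step~2 gives the implication from right to left. Conversely, suppose that \(e\sim f\), and attach \(h\) along \(e_I\). Then \(f\sim e\sim h\) and \(f\neq h\). Step~1, applied to \((f,h)\), yields
\[
f_I\subseteq f\cap h\subseteq e_I .
\]
As \(|f_I|=|e_I|\), these sets are equal. This proves~\eqref{eq:canonical}.

\medskip
The set of all rules is compact in the product topology. The rules consistent on a given complex form a closed set, since this condition involves only finitely many types. For the same reason, so do the rules for which no \(I\) satisfies~\eqref{eq:canonical} on \(B\). We have shown that all these closed sets together have empty intersection. Hence there are finitely many ordered members of \(\mathcal K\) such that every rule consistent on them satisfies~\eqref{eq:canonical} on \(B\) for some \(I\). Let \(G_0\in\mathcal K\) be the disjoint union of \(B\) and these complexes, with any order extending their orders.

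List the nonempty ordered subcomplexes of \(G_0\) as \(P_1,\dots,P_n\). For \(i=1,\dots,n\), obtain \(G_i\) from Theorem~\ref{thm:EHN} with \(P=P_i\), \(Q=G_{i-1}\), and \(r\) the number of partitions of \(E(P_i)\). Put \(G=G_n\).

Given a coloring \(c\) of \(E(G)\), color each copy of \(P_i\) by the partition of \(E(P_i)\) that \(c\) induces on it. Descending from \(G_n\) to \(G_0\), we find a copy of \(G_0\) in which, for every \(i\), all copies of \(P_i\) carry the same partition. For distinct proper edges \(e,f\) in this copy, whether \(c(e)=c(f)\) therefore depends only on the type of \((e,f)\). The types with equal colors form a rule that is consistent on \(G_0\). By the choice of \(G_0\), the coloring \(c\) is canonical on the corresponding copy of \(B\).
\end{proof}

The second lemma concerns the grid \([D]^E\), where \(E\) is a finite set and \(D\ge2\). A \emph{line in direction \(e\in E\)} is a set of \(D\) points that agree in all coordinates except \(e\). Given a coloring of the lines, the \emph{pattern} at a point \(x\) is the partition of \(E\) in which \(e\) and \(f\) are equivalent when the lines through \(x\) in these directions have the same color. A \emph{cycle of length \(t\ge2\)} consists of distinct points \(x_1,\dots,x_t\) and distinct lines \(L_1,\dots,L_t\) with \(x_i,x_{i+1}\in L_i\), where \(x_{t+1}=x_1\).

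\begin{lemma}\label{lem:grid}
Let \(E\) be a set of size \(m\ge1\), and let \(M\ge1\) and \(g\ge2\). For all sufficiently large \(D\), there are a set \(X\subseteq[D]^E\) and a labeling \(\lambda\colon X\to[M]\) with the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For every coloring of the lines, there is a partition \(\sigma\) of \(E\) such that all \(M\) labels occur among the points of \(X\) with pattern \(\sigma\).
\item No cycle of length at most \(g\) has all its points in \(X\).
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:grid}]
Put \(p=D^{-1+1/(2g)}\), so that \(Mp\le1\) for large \(D\). Independently for each point, assign each of the \(M\) labels with probability \(p\), and leave the point unlabeled with the remaining probability \(1-Mp\).

There are \(N=mD^{m-1}\) lines. Patterns depend only on the partition of the lines into color classes, and there are at most \(N^N\) such partitions. Fix one. Since \(E\) has at most \(m^m\) partitions, we can choose a pattern \(\sigma\) that occurs at no fewer than \(D^m/m^m\) grid points. For each \(j\in[M]\), the number of these points with label \(j\) is binomial, with mean at least
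\[
\mu=\frac{pD^m}{m^m}=\frac{D^{m-1+1/(2g)}}{m^m}.
\]
By Chernoff's inequality, it is less than \(\mu/2\) with probability at most \(\exp(-\mu/8)\). The probability that this happens for some partition of the lines and some label is at most
\[
MN^N\exp(-\mu/8)=\exp\bigl(O(D^{m-1}\log D)-\mu/8\bigr)=o(1).
\]

Next, a cycle of length \(t\) is determined by its first point, the directions of its \(t\) steps, and the new value of the changed coordinate at each step. The distinct lines \(L_1\) and \(L_2\) meet, so their directions differ. The last step in each of these two directions is forced, because it must restore the corresponding coordinate of \(x_1\). Thus there are at most \(m^tD^{m+t-2}\) cycles of length \(t\). The expected number of cycles of length at most \(g\) with all points labeled is at most
\[
\sum_{t=2}^{g}m^tD^{m+t-2}(Mp)^t\le g(mM)^gD^{m-3/2}.
\]
By Markov's inequality, their number is at most \(D^{m-1}\) with probability \(1-o(1)\).

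Fix a labeling for which both estimates hold. Remove one point from each of these cycles, and let \(X\) be the set of remaining labeled points. Then (b) holds, and so does (a), because \(\mu/2>D^{m-1}\) for large \(D\).
\end{proof}

Take \(G\) from Lemma~\ref{lem:host}, write \(E=E(G)\), and let \(B_1,\dots,B_M\) be the copies of \(B\) in \(G\). For each partition \(\sigma\) of \(E\), viewed as a coloring, choose an index \(\gamma(\sigma)\in[M]\) such that \(\sigma\) is canonical on \(B_{\gamma(\sigma)}\). Take \(D\), \(X\), and \(\lambda\) from Lemma~\ref{lem:grid}.

We now glue one copy of \(G\) for each grid point. For \(x\in[D]^E\) and \(v\in V(G)\), define
\[
\varphi_x(v)=\bigl(v,\ x|_{\{e\in E\,:\,v\notin e\}}\bigr).
\]
Thus a vertex retains exactly the coordinates indexed by the edges that avoid it, and
\begin{equation}\label{eq:glue}
\varphi_x(v)=\varphi_y(v)\quad\Longleftrightarrow\quad v\in e\ \text{ for every } e\in E \text{ with } x(e)\ne y(e).
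\end{equation}
Let the vertices, edges, and marks of \(\widetilde G\) be the images of those of \(G\) under all the maps \(\varphi_x\). Let \(\pi\colon V(\widetilde G)\to V(G)\) be the projection to the first entry, and order \(V(\widetilde G)\) so that \(\pi\) is nondecreasing. Each \(\varphi_x\) then preserves order. An edge or mark of \(\widetilde G\) inside \(\varphi_x(V(G))\) projects to an edge or mark of \(G\), respectively, and is the image of its projection under \(\varphi_x\). Hence \(\varphi_x(G)\) is induced with respect to both edges and marks.

For Theorem~\ref{thm:main}, let \(H\) consist of the vertices and edges of \(\widetilde G\). For Theorem~\ref{thm:structural}, let \(H\) consist of its vertices and marks. In either case, for \(x\in X\), the set \(\varphi_x(V(B_{\lambda(x)}))\) induces a copy \(F_x\) of \(F\) in \(H\). Put
\[
\mathcal H=\{F_x:x\in X\}.
\]
In the second case, the copies of \(A\) in \(F_x\) are exactly the edges of \(\varphi_x(B_{\lambda(x)})\). Moreover, a coloring of \(\binom HA\) colors all proper edges of \(\widetilde G\), and we color the other edges arbitrarily. So in both cases it suffices to verify (i)--(iii) for the edges of \(\widetilde G\) and of the copies \(\varphi_x(B_{\lambda(x)})\).

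No edge of \(G\) contains another. By~\eqref{eq:glue}, we therefore have \(\varphi_x(e)=\varphi_y(e)\) exactly when \(x\) and \(y\) agree outside the coordinate \(e\). This gives a bijection between the edges of \(\widetilde G\) and the lines of the grid, in which \(\varphi_x(e)\) corresponds to the line through \(x\) in direction \(e\). We can now check the five properties.

\begin{enumerate}[label=(\roman*)]
\item A coloring \(c\) of the edges of \(\widetilde G\) is a coloring of the lines. Its pattern at \(x\) is the partition of \(E\) given by \(e\mapsto c(\varphi_x(e))\). By Lemma~\ref{lem:grid}(a), there are a partition \(\sigma\) and a point \(x\in X\) with pattern \(\sigma\) and label \(\lambda(x)=\gamma(\sigma)\). Then \(c\) is canonical on \(\varphi_x(B_{\lambda(x)})\).

\item Let \(x,y\in X\) be distinct, and choose \(e\in E\) with \(x(e)\ne y(e)\). By~\eqref{eq:glue},
\[
V(F_x)\cap V(F_y)=\varphi_x(Z)=\varphi_y(Z)\quad\text{for some } Z\subseteq e\cap V(B_{\lambda(x)})\cap V(B_{\lambda(y)}).
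\]
We may assume that \(|Z|\ge2\). If \(|Z|>s\), then both \(B_{\lambda(x)}\) and \(B_{\lambda(y)}\) contain \(e\), since they are closed. If \(|Z|\le s\), then \(Z\) is a face of \(G\), and hence of both copies of \(B\), and every face of \(B\) lies in an edge of \(B\). In either case, \(V(F_x)\cap V(F_y)\) is contained in an edge \(e'\) of \(\varphi_x(B_{\lambda(x)})\) and in an edge \(e''\) of \(\varphi_y(B_{\lambda(y)})\). It also contains \(e'\cap e''\), so the two sets are equal.

\item Such a sequence of copies and edges would give a cycle of length \(t\le g\) with all its points in \(X\), contrary to Lemma~\ref{lem:grid}(b).

\item Let \(S\) be the vertex set of an irreducible subhypergraph of \(H\). Any two vertices of \(S\) lie in a common edge or mark, so \(\pi\) is injective on \(S\). As \(\pi\) sends edges to edges and marks to marks, \(\pi(S)\) is irreducible in \(G\). Composing \(\pi\) with the injection provided by \(G\in\mathcal K\) embeds the subhypergraph in \(F\).

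\item Consider distinct edges \(\varphi_x(e)\) and \(\varphi_y(f)\). If \(e\ne f\), their intersection projects injectively into \(e\cap f\). If \(e=f\), then \(x(h)\ne y(h)\) for some edge \(h\ne e\), and by~\eqref{eq:glue} their intersection projects injectively into \(e\cap h\). Either way it has at most \(s\) vertices.
\end{enumerate}
Both theorems follow.
\end{proof}

\section{Concluding remarks}

The passage from \(G\) to \(H\) uses little about canonical colorings. It needs only that, under every coloring of \(G\), some copy in a fixed finite list has a property determined by the partition of the edges into color classes. It is also economical. The estimates in Lemma~\ref{lem:grid} hold once \(D^{1/(2g)}\) exceeds a fixed polynomial in \(g\), \(M\), and \(m^m\). If \(G\) has \(n\) vertices, then \(m\le n^k\) and \(M\le2^n\), so for fixed \(k\) and \(g\) we get
\[
|V(H)|\le nD^m\le 2^{n^{O(1)}}.
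\]
Clean intersections therefore cost at most one exponential beyond the host of Lemma~\ref{lem:host}. That host comes from a compactness argument and repeated use of Theorem~\ref{thm:EHN}, and we have not estimated its size. It would be interesting to find good bounds for it, and to decide whether the extra exponential can be replaced by a polynomial.

The other generalization raised in~\cite{ABRRSS} concerns the girth of the host, and our argument does not address it. Property (iii) excludes short cycles of copies joined through whole edges, but copies may still form short cycles through smaller intersections. Since \(\widetilde G\) contains \(G\), it inherits every short cycle of \(G\).

\end{document}
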